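# Pulse reflection at a turning point of a random waveguide: from stabilization to imaginary multiplicative chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borcea and Garnier studied the pulse reflected at a turning point of a random waveguide, for boundary fluctuations of scaled strength $\sigma_\varepsilon\asymp|\ln\varepsilon|^{-1/2}$. We prove pulse stabilization for every $\sigma_\varepsilon\to0$ and every bandwidth between $\varepsilon$ and $\sqrt\varepsilon$, and we correct the two constants in their theorem. We then treat strength of order one, where stabilization fails. After an explicit power-law renormalization, the pulse converges to the Fourier transform of an imaginary Gaussian multiplicative chaos, weighted by the pulse spectrum. This holds throughout the subcritical range of the chaos.

## 1. Setting and results

### 1.1 The model

We study the equation for the propagating mode derived in [BG, §2.3.3], which is the subject of the main theorem of that paper:
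$$
\varepsilon^2\partial_z^2u+\big[\omega^2-U(z)+\sqrt\varepsilon\,\sigma_\varepsilon U(z)\nu(z/\varepsilon)+\varepsilon\sigma_\varepsilon^2g(z,z/\varepsilon)\big]u=0,\qquad z_b<z<0. \tag{1.1}
$$
Here $U=\pi^2/D^2$, where $D$ is the width of the waveguide, and $g(z,y)=-\frac34U(z)\nu(y)^2-\frac{\pi^2}{12}\nu'(y)^2$. We assume the following.

* $U$ is $C^3$ and nonincreasing. At some $z_o\in(z_b,0)$ we have $U(z_o)=\omega_o^2$ and $\gamma:=-U'(z_o)>0$.
* $\nu$ is stationary, centered and $C^1$, and $\nu,\nu'$ are bounded by a constant. It is $\varphi$-mixing, with $\varphi$ decaying faster than every power. Its covariance $\mathcal R$ satisfies $\hat{\mathcal R}(0)>0$, where $\hat f(k)=\int e^{iky}f(y)\,dy$.
* $u$ is real and nonzero, with deterministic data at $z_b$ satisfying $u\,\partial_zu\ge0$. This includes the decay condition of [BG].

Put $k_\omega=\sqrt{(\omega^2-U)_+}$ and $\phi_\omega=\int_{z_b}^0k_\omega\,dz$. The reflection coefficient and its random phase $\psi^\varepsilon_\omega$ are defined by
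$$
\frac{\varepsilon\partial_zu+ik_\omega u}{\varepsilon\partial_zu-ik_\omega u}\Big|_{z=0}=i\exp\big(2i\phi_\omega/\varepsilon+i\psi^\varepsilon_\omega\big).
$$
This agrees with the definition in [BG] up to a uniform $O(\varepsilon)$, which is negligible below.

The emitted envelope $F$ has a bounded, compactly supported Fourier transform. The bandwidth $b=b_\varepsilon$ satisfies
$$
b/\varepsilon\to\infty,\qquad b^2/\varepsilon\to b_*\in[0,\infty).
$$
The choice in [BG] is $b=\sqrt\varepsilon$. For larger bandwidths, dispersion spreads the pulse even without randomness. With $\beta_o=\partial_\omega^2\phi_\omega|_{\omega_o}$, the reflected envelope is, as in [BG, §3.3],
$$
F_\varepsilon(t)=\frac1{2\pi}\int\hat F(w)\exp\big(i\beta_ob^2w^2/\varepsilon-iwt+i\psi^\varepsilon_{\omega_o+bw}\big)\,dw .
$$
Let $f_t(w)=(2\pi)^{-1}\hat F(w)e^{i\beta_ob_*w^2-iwt}$, so that $F_0(t)=\int f_t$ is the noiseless limit. The noise strength is measured by
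$$
\theta_\varepsilon=\sigma_\varepsilon^2\,\omega_o^4\,\hat{\mathcal R}(0)/\gamma .
$$

### 1.2 Previous results

The main theorem of [BG] assumes $b=\sqrt\varepsilon$ and $\theta_\varepsilon|\ln\varepsilon|\to\upsilon^2<\infty$. It states that $F_\varepsilon\Rightarrow e^{-\upsilon^2/6+iG}F_0$, with $G\sim\mathcal N(0,2\upsilon^2/3)$. I know of no stronger result on the reflected pulse. Kim [K] obtained a single-frequency limit law at a turning point, and the sequel [BGW] treats time-harmonic waves. Stabilization without a turning point is classical [FGPS].

Near the turning point, (1.1) approximates the stochastic Airy equation [RRV] with Dyson parameter $\beta=4/\theta_\varepsilon$. Lambert and Paquette [LP] constructed its decaying solution and obtained its oscillatory asymptotics in probability. Here the pulse is polynomially small, so we need moment asymptotics with small *relative* error. The constant $\Gamma(1+2/\beta)$ found below also appears in the $\mathrm{Sine}_\beta$ pair correlation asymptotics, predicted by Forrester and proved by Assiotis [A].

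### 1.3 New results

**Theorem 1 (stabilization for all weak noise).** *Suppose $\sigma_\varepsilon\to0$, at any rate. There are real random variables $G_\varepsilon$ such that, for all $T>0$ and $n\in\mathbb Z$,*
$$
\mathbb E\sup_{|t|\le T}\big|(b/\varepsilon)^{\theta_\varepsilon/2}F_\varepsilon(t)-e^{iG_\varepsilon}F_0(t)\big|^2\to0,\qquad \mathbb Ee^{inG_\varepsilon}-b^{\,n^2\theta_\varepsilon/2}\to0 .
$$
*In particular, if $b=\varepsilon^\alpha$ with $\frac12\le\alpha<1$, and $\theta_\varepsilon|\ln\varepsilon|\to\upsilon^2<\infty$, then*
$$
F_\varepsilon\Rightarrow e^{-(1-\alpha)\upsilon^2/2+iG}F_0,\qquad G\sim\mathcal N(0,\alpha\upsilon^2).
$$

In the setting of [BG], the damping is therefore $e^{-\upsilon^2/4}$ and the phase variance is $\upsilon^2/2$. The constants stated there belong to $\alpha=2/3$.

The discrepancy arises in [BG, §4.3], where the Airy amplitude at frequency $\omega$ is replaced by the one at $\omega_o$. The turning points differ by order $\varepsilon^{1/2}$, which is much larger than the Airy scale $\varepsilon^{2/3}$. Forward scattering between these two scales contributes $\upsilon^2/6$ to each variance, but nothing to the covariances.

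To state the second result, let $W$ be a two-sided Brownian motion and $\Upsilon$ an independent uniform angle. Set $k_{\delta,w}(s)=(s+w)^{-1/2}\mathbf 1_{s+w>\delta}$ and
$$
\mathcal M_{\theta,\delta}(f)=(4\delta)^{-\theta/2}e^{i\Upsilon}\int f(w)\exp\Big(i\sqrt\theta\int(k_{\delta,w}-k_{1,0})\,dW\Big)dw ,
$$
for bounded, compactly supported $f$. With $s_0=\max(\delta-w,\delta'-w')$, direct integration gives
$$
\|k_{\delta,w}-k_{\delta',w'}\|_{L^2}^2=\ln\frac{\varrho_{\delta,\delta'}^2}{16\delta\delta'},\qquad \varrho_{\delta,\delta'}=\big(\sqrt{s_0+w}+\sqrt{s_0+w'}\big)^2 . \tag{1.2}
$$
Thus $\mathcal M_{\theta,\delta}$ and $\mathcal M_{\theta,\delta'}$ have cross-covariance kernel $\varrho_{\delta,\delta'}^{-\theta}$. Moreover $\varrho_{\delta,\delta'}\downarrow|w-w'|$ as $\delta,\delta'\downarrow0$.

Hence, for $\theta<1$, $\mathcal M_{\theta,\delta}(f)$ converges in $L^2$ to a limit $\mathcal M_\theta(f)$ with covariance kernel $|w-w'|^{-\theta}$. This is imaginary multiplicative chaos [LRV, JSW], with a uniform global phase. Its subcritical range is exactly $\theta<1$.

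Define the attenuation
$$
A_\varepsilon=\exp\Big(-\frac{\sigma_\varepsilon^2}4\int_{z_o+\ell_\varepsilon}^0\frac{U^2\,\hat{\mathcal R}(2k_{\omega_o})}{k_{\omega_o}^2}\,dz\Big)\asymp\Big(\frac\varepsilon b\Big)^{\theta_\varepsilon/2},\qquad \ell_\varepsilon=\frac{\gamma\varepsilon^2}{16\,\omega_o^2b^2}.
$$

**Theorem 2 (noise of order one).** *Suppose $\theta_\varepsilon\to\theta\in(0,1)$ and $b/\varepsilon^{2/3}\to\infty$, for example $b=\sqrt\varepsilon$. Then, in law for the topology of locally uniform convergence,*
$$
A_\varepsilon^{-1}F_\varepsilon(t)\ \Rightarrow\ F_\infty(t):=\Gamma(1+\theta/2)\,\mathcal M_\theta(f_t).
$$

Taking the Fourier transform of $|w|^{-\theta}$ gives
$$
\mathbb E\,F_\infty(t)\overline{F_\infty(t')}=\frac{\Gamma(1+\theta/2)^2}{2\Gamma(\theta)\cos(\pi\theta/2)}\int F_0(t-s)\overline{F_0(t'-s)}\,|s|^{\theta-1}ds .
$$
The mean intensity therefore has power-law tails, both before and after the arrival time. For $F\ne0$ this covariance has infinite rank, so $F_\infty$ is not a random multiple of a deterministic shape. In particular, stabilization fails for every small fixed $\sigma>0$.

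We do not treat $\theta\ge1$, or $\theta>0$ with $b\lesssim\varepsilon^{2/3}$. We take the reduction to (1.1) from [BG] as given.

**Plan.** Sections 2–4 give sharp one- and two-frequency moments, in terms of a constant $\mathfrak c$ produced by the turning zone. Section 5 computes $|\mathfrak c|$ from an exact identity in the spectral parameter. Sections 6–7 prove the theorems.

Throughout, $\theta_\varepsilon\to\theta\in[0,1)$, and we fix $\bar\theta\in(\max(\theta,\frac23),1)$. The variable $w$ stays in a fixed bounded interval. Constants do not depend on $\varepsilon$ or on the frequencies.

## 2. The turning zone

Put
$$
h=(\gamma\varepsilon)^{1/3},\qquad z=z_o+h^2x/\gamma,\qquad \lambda=(\omega^2-\omega_o^2)/h^2,\qquad \Lambda=2\omega_ob/h^2 .
$$
The frequency $\omega_o+bw$ corresponds to $\lambda(w)=\Lambda w(1+O(b))$. The source is at $x=X\asymp h^{-2}$, and
$$
\Lambda\le Ch^{-1/2},\qquad \Lambda\sqrt X\asymp b/\varepsilon,\qquad X/\Lambda\asymp1/b .
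$$
We always take $|\lambda|\le C\Lambda$. With $\bar g(z)=\mathbb Eg(z,0)$, equation (1.1) becomes $u''+(\lambda+V+\xi)u=0$ on $[x_b,X]$, where
$$
V=h^{-2}(\omega_o^2-U+\varepsilon\sigma_\varepsilon^2\bar g),\qquad \xi=\sigma_\varepsilon(\gamma h)^{-1/2}\big[U\nu+\sqrt\varepsilon\sigma_\varepsilon(g-\bar g)\big].
$$
The noise is evaluated at $z_o/\varepsilon+x/h$. We have $V'=1+O(\varepsilon+h^2|x|)$ and $V''=O(h^2)$.

The function $\lambda+V$ has a unique zero $x_\lambda=-\lambda(1+O(b))+O(h)$. With $r_\lambda=x-x_\lambda$,
$$
\lambda+V\asymp r_\lambda,\qquad \lambda+V=r_\lambda\big(1+O(b+h^2|r_\lambda|)\big). \tag{2.1}
$$
For $r_\lambda>0$ define
$$
\kappa_\lambda=\sqrt{\lambda+V},\quad e^{i\Theta_\lambda}=\frac{u'+i\kappa_\lambda u}{u'-i\kappa_\lambda u},\quad \Phi_\lambda=\frac\pi2+2\int_{x_\lambda}^x\kappa_\lambda,\quad \psi_\lambda=\Theta_\lambda-\Phi_\lambda .
$$
The Prüfer equation is
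$$
\psi_\lambda'=\frac{\kappa_\lambda'}{\kappa_\lambda}\sin\Theta_\lambda+\frac{\xi}{\kappa_\lambda}(1-\cos\Theta_\lambda). \tag{2.2}
$$
Comparing $\Phi_\lambda(X)$ with $\pi/2+2\phi_\omega/\varepsilon$ gives
$$
e^{i\psi^\varepsilon_\omega}=e^{i(\psi_\lambda(X)+\chi_\varepsilon+o(1))}+O(\varepsilon),\qquad \chi_\varepsilon=\sigma_\varepsilon^2\int_{z_o}^0\frac{\bar g}{k_{\omega_o}}\,dz, \tag{2.3}
$$
where the $o(1)$ is deterministic and uniform over the band.

**Mixing estimates.** Let $\mathcal F_s$ be generated by the noise up to $s$. If $Z$ depends only on the noise in $[x,\infty)$ and $s\le x$, then
$$
\|\mathbb E[Z|\mathcal F_s]-\mathbb EZ\|_\infty\le C\varphi((x-s)/h)\|Z\|_\infty. \tag{2.4}
$$
Since $\xi$ is centered and $|\xi|\le Ch^{-1/2}$, it follows that
$$
\Big\|\int f\xi\Big\|_2\le C\|f\|_{L^2},\qquad |\mathbb E[\xi(x)H(x)]|\le C\sqrt h\sup_{x_-\le s\le x}\mathbb E|H'(s)|. \tag{2.5}
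$$
Here $f$ is deterministic, and $H$ is adapted and absolutely continuous with $H(x_-)=0$. For the second bound, write $H(x)=\int_{x_-}^x H'$ and condition on $\mathcal F_s$.

Taking $H=(\int_{x_-}^x\xi)^{2p-1}$ and inducting on $p$ gives $\|\int_I\xi\|_{2p}\le C_p|I|^{1/2}$.

The limiting model is the white-noise equation
$$
u''+(\lambda+x+\sqrt\theta\,W')u=0. \tag{2.6}
$$

**Lemma 3.** *Let $L\le1/h$ be large and fix $\lambda$. Outside an event whose probability is $O(L^{-N})$ for every $N$, the following holds. The solution $u$, and all nonzero real solutions vanishing somewhere in $r_\lambda\le-L$, have the same $e^{i\Theta_\lambda}$ on $1\le r_\lambda\le L$, up to an error $e^{-L}$. The statement about vanishing solutions also holds for (2.6).*

*Proof.* Write $r=r_\lambda$. Put $\eta(x)=\int_{x_b}^xe^{s-x}\xi(s)\,ds$, with $x_b=-\infty$ for (2.6). The moment bounds and Kolmogorov's criterion bound all moments of $\sup|\eta|$ over unit intervals. So, outside an event of the stated probability, $|\eta|\le(L+|r|)^{1/8}$ for all $r\le L$.

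With $v=u'+\eta u$,
$$
u'=v-\eta u,\qquad v'=Pu+\eta v,\qquad P=-(\lambda+V+\eta+\eta^2).
$$
For $r\le-\sqrt L$ we have $P\ge c|r|\ge1$, and therefore
$$
(uv)'=v^2+Pu^2\ge\max\big(u^2+v^2,\,2\sqrt P\,uv\big).
$$
All the solutions in question thus have $uv\ge0$ at $r=-L$. Normalize them there by $u^2+v^2=1$.

Gronwall's inequality and the first lower bound give $uv\ge e^{-CL}$ at $r=-L+1$. The second lower bound then gives $uv\ge e^{cL^{3/2}}$ at $r=-\sqrt L$.

On $[-\sqrt L,L]$, the logarithmic derivative of $(1+(\lambda+V)_+)u^2+v^2$ is $O(1+\eta^2+\max(-r,0))$. Its integral is $O(L^{5/4})$. Hence $u'^2+\kappa_\lambda^2u^2\ge e^{c'L^{3/2}}$ on $[1,L]$. The Wronskian of two normalized solutions is at most $1$ in modulus, which proves the claim. ∎

We define the decaying solution of (2.6), up to a scalar, as the limit of solutions vanishing at $s\to-\infty$.

Now $\int_{x_\lambda}^{x_\lambda+\cdot}\xi\Rightarrow\sqrt\theta\,W$ by the invariance principle [B, Theorem 20.1]. Solutions on a bounded interval depend continuously on $V$ and $\int\xi$ in the uniform norm, as one sees in the variables $(u,\,u'+u\int\xi)$. Lemma 3 therefore yields:

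**(T)** For fixed $K\ge1$ and any $\lambda=\lambda_\varepsilon$, the variable $e^{i\psi_\lambda(x_\lambda+K)}$ converges in law to its counterpart for (2.6) with $\lambda=0$, $x=K$. For finitely many fixed $\lambda$, the phases at a fixed $x$ converge jointly to those of (2.6). If $\theta=0$, the limiting solution is $\mathrm{Ai}(-x)$, for which $e^{i\psi_0(K)}=1+O(K^{-3/2})$.

## 3. Moment equations

Consider at most two adapted solutions $\psi_j=\psi_{\lambda_j}$ of (2.2). Let $G$ be an adapted real process with $G'=a\xi$, where $a$ is deterministic. For real $\mathbf n$ in a bounded set, put
$$
e_{\mathbf n}=e^{i\mathbf n\cdot\psi+iG},\qquad m_{\mathbf n}=\mathbb Ee_{\mathbf n}.
$$
For an interval $I$, define
$$
|f|_I=\sup_I|f|+\operatorname{Var}_If,\qquad [f]_I=\sup_{I'\subset I}\Big|\int_{I'}f\Big|,
$$
where $\operatorname{Var}$ is total variation and $I'$ runs over subintervals. Integration by parts gives $[f_1f_2]_I\le|f_1|_I[f_2]_I$.

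A *block at scale* $r\in[1,Ch^{-2}]$ is an interval $I=[x_-,x_+]$ such that $|I|\le r$, $r_j:=x_--x_{\lambda_j}\ge r$ and $|a|_I\le Cr^{-1/2}$. Set
$$
S(z,k)=\frac{\sigma_\varepsilon^2U(z)^2}\gamma\int_0^\infty\mathcal R(y)e^{iky}dy,\qquad S_j=S(z,2h\kappa_j).
$$
Then $\operatorname{Re}S\ge0$, $S(z_o,0)=\theta_\varepsilon/2$, and $S$ has Lipschitz constant $O(\theta_\varepsilon)$.

**Lemma 4.** *On a block at scale $r$,*
$$
m_{\mathbf n}'=\sum_{|\mathbf l|_1\le2}c_{\mathbf n,\mathbf l}\,e^{i\mathbf l\cdot\Phi}m_{\mathbf n+\mathbf l}+\rho_{\mathbf n},\qquad \int_I|\rho_{\mathbf n}|\le C\sqrt{h/r},
$$
*where $\mathbf l$ has integer entries. We have $|c_{\mathbf n,\mathbf l}|_I\le C/r$, and $|c_{\mathbf n,\mathbf l}|_I\le C/\sqrt{rr_j}$ if $l_j\neq0$. The diagonal coefficient is*
$$
c_{\mathbf n}:=c_{\mathbf n,0}=-\Big(a+\sum_j\frac{n_j}{\kappa_j}\Big)^2S(z,0)-\sum_j\frac{n_j^2\operatorname{Re}S_j+in_j\operatorname{Im}S_j}{2\kappa_j^2}. \tag{3.1}
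$$
*If $a=0$, all these bounds carry an additional factor $|\mathbf n|$.*

*Proof.* By (2.2),
$$
e_{\mathbf n}'=\sum_{|\mathbf l|_1\le1}(\xi P_{\mathbf n,\mathbf l}+Q_{\mathbf n,\mathbf l})e^{i\mathbf l\cdot\Phi}e_{\mathbf n+\mathbf l}.
$$
With $\mathbf e_j$ the coordinate vectors, the coefficients are
$$
P_{\mathbf n,0}=i\Big(a+\sum_j\frac{n_j}{\kappa_j}\Big),\quad P_{\mathbf n,\pm\mathbf e_j}=-\frac{in_j}{2\kappa_j},\quad Q_{\mathbf n,0}=0,\quad Q_{\mathbf n,\pm\mathbf e_j}=\pm\frac{n_j\kappa_j'}{2\kappa_j}.
$$
In particular $|e_{\mathbf n}'|\le C(hr)^{-1/2}$. Since $P=O(r^{-1/2})$, it suffices to compute $\mathbb E[\xi(x)e_{\mathbf n+\mathbf l'}(x)]$ up to $O(\sqrt h)$ in $L^1(I)$.

Write $e_{\mathbf n+\mathbf l'}(x)$ as its value at $x_-$ plus the integral of its derivative. By (2.4), the initial value and the $Q$-terms contribute $O(\sqrt h)$. The remaining terms are
$$
\int_{x_-}^xP_{\mathbf n+\mathbf l',\mathbf l''}(s)\,e^{i\mathbf l''\cdot\Phi(s)}\,\mathbb E[\xi(x)\xi(s)e(s)]\,ds,\qquad e=e_{\mathbf n+\mathbf l'+\mathbf l''}.
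$$
Let $Z=\xi(x)\xi(s)-\mathbb E\xi(x)\xi(s)$ and $s'\le s$. Applying (2.4) across either gap gives
$$
\|\mathbb E[Z|\mathcal F_{s'}]\|_\infty\le Ch^{-1}\big[\varphi((x-s)/h)\,\varphi((s-s')/h)\big]^{1/2}.
$$
Expanding $e(s)$ from $x_-$ once more, we find that $Z$ contributes $O(r\cdot r^{-1/2}\cdot h\cdot(hr)^{-1/2})=O(\sqrt h)$.

With $y=(x-s)/h$,
$$
\mathbb E\xi(x)\xi(s)=h^{-1}\big[\sigma_\varepsilon^2\gamma^{-1}U(z)^2\mathcal R(y)+O(\sqrt\varepsilon(1+y)\varphi(y))\big].
$$
The error here costs $O(\sqrt{\varepsilon r})=O(\sqrt h)$.

Finally, replace $P(s)$ by $P(x)$, replace $\mathbb Ee(s)$ by $\mathbb Ee(x)$, linearize $\Phi$ at $x$, and extend the integral to $-\infty$. These steps cost $O(h)$, $O(\sqrt h)$, $O(h^2)$ and $O(h)$ respectively. We obtain the stated equation with
$$
c_{\mathbf n,\mathbf l}=Q_{\mathbf n,\mathbf l}+\sum_{\mathbf l'+\mathbf l''=\mathbf l}P_{\mathbf n,\mathbf l'}P_{\mathbf n+\mathbf l',\mathbf l''}S(z,-h\,\mathbf l''\cdot\Phi').
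$$
The bounds and (3.1) follow from this formula and (2.1). Every term contains a factor $P_{\mathbf n,\cdot}$ or $Q_{\mathbf n,\cdot}$, which gives the last assertion. ∎

We record three consequences.

**Oscillating terms.** Write $m_{\mathbf n}'=c_{\mathbf n}m_{\mathbf n}+E_{\mathbf n}$. Lemma 4 gives $|m_{\mathbf n}|_I\le C$, and $[e^{i\mathbf l\cdot\Phi}]_I\le2|1/(\mathbf l\cdot\Phi')|_I$. With one phase $\psi$, therefore,
$$
[E_n]_I\le C\big(r^{-3/2}+\sqrt{h/r}\big). \tag{3.2}
$$
With $G$ alone, the first term is absent.

With two phases, let $d=\lambda_1-\lambda_2>0$. Since $\kappa_1-\kappa_2=d/(\kappa_1+\kappa_2)$ and $d\le Cr_1$, we have $|1/(\mathbf l\cdot\Phi')|_I\le C\sqrt{r_1}/d$ whenever $l_1\ne0$. Also $\sqrt h\le C/d$. Let $E^{(1)}$ consist of $\rho_{\mathbf n}$ and the terms with $l_1\ne0$, and let $E^{(2)}$ be the rest of $E_{\mathbf n}$. Then
$$
[E^{(1)}]_I\le\frac C{d\sqrt r},\qquad [E^{(2)}]_I\le Cr^{-3/2}. \tag{3.3}
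$$

**Variation of constants.** Partition $[x_*,x]$ into blocks, always taken at dyadic scales. Then
$$
\Big|m_{\mathbf n}(x)e^{-\int_{x_*}^xc_{\mathbf n}}-m_{\mathbf n}(x_*)\Big|\le C\sum_I[E_{\mathbf n}]_I\exp\Big(-\operatorname{Re}\int_{x_*}^{\inf I}c_{\mathbf n}\Big). \tag{3.4}
$$
We call the last exponential the *weight*. Since $\operatorname{Re}c_{\mathbf n}\le0$, we also have
$$
m_{\mathbf n}(x)=e^{\int_{x_*}^xc_{\mathbf n}}m_{\mathbf n}(x_*)+O\Big(\sum_I[E_{\mathbf n}]_I\Big). \tag{3.5}
$$

**Evaluating the rate.** Below, $a$ is a linear combination of functions $1/\kappa_\lambda$ cut off to half-lines in $r_\lambda\ge1$. Replace each $\kappa_\lambda$ in (3.1) by $\sqrt{r_\lambda}$, and replace $S$ by $\theta_\varepsilon/2$. By (2.1), the change is $O(\theta_\varepsilon\sum_\lambda(b+h\sqrt{r_\lambda})/r_\lambda)$, where the sum is over the $\lambda$ present. Hence:

**(R)** This replacement changes $\int c_{\mathbf n}$ by $O(\theta_\varepsilon)$ overall, and by $o(1)$ on $x\le1/h$.

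We use (R) for all weights and exponentials below.

**Lemma 5.** *Let $\Lambda\to\infty$ and $1\le r\le C\Lambda$. Then $|\mathbb Ee^{in\psi_\lambda(x_\lambda+r)}|\le Cr^{-3\theta_\varepsilon/4}$ for $n=1,2$. There is a constant $\mathfrak c=\mathfrak c(\theta)$, with $\mathfrak c(0)=1$, such that, uniformly in $\lambda$,*
$$
r^{3\theta_\varepsilon/4}\,\mathbb Ee^{i\psi_\lambda(x_\lambda+r)}\to\mathfrak c\qquad(\varepsilon\to0,\ r\to\infty).
$$

*Proof.* In this range (3.2) is $O(r^{-3/2})$, and the rate given by (R) is $-3n^2\theta_\varepsilon/(4r)$. So (3.4) gives the bounds. For $1\le K\le r$ it also gives
$$
r^{3\theta_\varepsilon/4}m_1(x_\lambda+r)=K^{3\theta_\varepsilon/4}m_1(x_\lambda+K)+O(K^{-3/4})+o(1).
$$
Let $\varepsilon\to0$ with $r$ and $K$ fixed. By (T), the quantity $K^{3\theta/4}\mathbb Ee^{i\psi_0(K)}$ for (2.6) is Cauchy as $K\to\infty$. Call its limit $\mathfrak c$. The same display now gives the claim. ∎

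## 4. Two frequencies

In this section $G=0$, $d=\lambda_1-\lambda_2>0$, $r=x-x_{\lambda_2}$, $M=m_{(1,-1)}$ and $c=c_{(1,-1)}$. By (R), $c$ may be replaced by
$$
-\frac{\theta_\varepsilon}2\big(r^{-1/2}-r_{\lambda_1}^{-1/2}\big)^2-\frac{\theta_\varepsilon}4\big(r^{-1}+r_{\lambda_1}^{-1}\big),\qquad r_{\lambda_1}=r+d(1+O(b)). \tag{4.1}
$$

**Bounded $d$.** Start at $x_*=x_{\lambda_2}+r_*$ with $r_*\ge1$. The weight is $O((r/r_*)^{\theta_\varepsilon/2})$, so (3.3) and (3.4) give
$$
M(X)e^{-\int_{x_*}^Xc}=M(x_*)+O\big(1/(d\sqrt{r_*})\big). \tag{4.2}
$$
Choosing $r_*=\max(1,d^{-2})$ gives
$$
|M(X)|\le C(d\sqrt X)^{-\theta_\varepsilon}. \tag{4.3}
$$
If this choice makes $x_*>X$, then (4.3) is trivial.

**Large $d$.** Here the first phase is already strongly randomized when the second frequency reaches its turning point. Errors made there must be small compared with $d^{-3\theta_\varepsilon/4}$.

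**Proposition 6.** *Let $\Lambda\to\infty$, $\tau=(1-\bar\theta)/12$, $\Delta_0\le\Delta\le C\Lambda$ and $L=\Delta^\tau$, where $\Delta_0$ is a large constant. Fix $\lambda_2$ and put $x_+=x_{\lambda_2}+L$. The average over $d\in[\Delta,2\Delta]$ of*
$$
\sup_{x_+\le x\le X}\Big|(dL)^{3\theta_\varepsilon/4}e^{-\int_{x_+}^xc}M(x)-|\mathfrak c|^2\Big|
$$
*is bounded. It tends to $0$ as $\varepsilon\to0$ and $\Delta\to\infty$, uniformly in $\lambda_2$.*

*Proof.* Put $y_n=m_{(1,n)}$, so that $M=y_{-1}$.

*Step 1: crossing the second turning zone.* Let $J=[x_-,x_+]$ with $x_-=x_{\lambda_2}-2L$. On $J$ we have $\kappa_1\asymp\sqrt d$ and $|\psi_1'|\le C(hd)^{-1/2}$.

Put $\zeta=\psi_1-\psi_1(x_-)$. Differentiate $\mathbb E\zeta^2$ and apply (2.5) with $H=\zeta e^{il\psi_1}$, $|l|\le1$. This gives $\sup_J\mathbb E\zeta^2\le C(L/d)(1+\sup_J\mathbb E|\zeta|)$, so $\mathbb E\zeta^2\le CL/d$.

Next, for $k=1,2$, put
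$$
Y_k=e^{ik\psi_1}-e^{ik\psi_1(x_-)},\qquad N_k=\int_{x_-}^x\xi\kappa_1^{-1}e^{i(k-1)\Phi_1}Y_k .
$$
Apply (2.5) with $H=Y_k\overline{N_k}$. This gives $\sup_J\mathbb E|N_k|^2\le C(L/d)(\sup_J\mathbb E|N_k|+L/d)$, so $\|N_k\|_2\le CL/d$.

Let $I_l=\int_J\xi\kappa_1^{-1}e^{il\Phi_1}$, so that $\|I_l\|_2\le C\sqrt{L/d}$. Equation (2.2) now yields
$$
e^{i\psi_1(x_+)}=(1+iI_0)e^{i\psi_1(x_-)}-\tfrac i2I_1e^{2i\psi_1(x_-)}-\tfrac i2I_{-1}+O_{L^2}(L/d). \tag{4.4}
$$

By Lemma 3, $e^{in\psi_2(x_+)}$ is within $O(1/\Delta)$ in $L^1$ of a unimodular variable $Z_n$ that depends only on the noise in $[x_{\lambda_2}-L,x_+]$. Multiply (4.4) by $Z_n$ and take expectations. By (2.4), the factors $e^{ik\psi_1(x_-)}$ decouple from the other factors, at a cost $O(\sqrt{h/d})=O(1/d)$. Lemma 5 gives
$$
y_n(x_+)=\mathbb Ee^{i\psi_1(x_-)}\,\mathbb Ee^{in\psi_2(x_+)}+O\big(d^{-3\theta_\varepsilon/4}\sqrt{L/d}+L/d+|\mathbb EI_{-1}Z_n|\big). \tag{4.5}
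$$

The last term is small on average over $d$. The function $g_n(x)=\mathbf 1_J(x)\mathbb E[\xi(x)Z_n]$ does not depend on $d$, and $\|g_n\|_{L^2}\le C$ by (2.5) and duality. Since $\kappa_1(x_{\lambda_2})=\sqrt d$, Taylor expansion gives
$$
|\mathbb EI_{-1}Z_n|\le d^{-1/2}|\hat g_n(-2\sqrt d)|+CL^{5/2}/d .
$$
Set $n_0=5+4\lceil1/\tau\rceil$ and
$$
\mathcal E(d)=L^3/d+d^{-1/2}\sum_{|n|\le n_0}|\hat g_n(-2\sqrt d)|.
$$
Substitute $k=2\sqrt d$, then apply Cauchy–Schwarz and Plancherel. This gives
$$
\text{the average of }\mathcal E\text{ over }[\Delta,2\Delta]\text{ is }O(\Delta^{-3/4}). \tag{4.6}
$$
By (4.5) and Lemma 5, $|y_n(x_+)|\le C(d^{-3\theta_\varepsilon/4}+\mathcal E)$ for $|n|\le n_0$. Moreover,
$$
(dL)^{3\theta_\varepsilon/4}M(x_+)=|\mathfrak c|^2+o(1)+O\big((dL)^{3\bar\theta/4}\mathcal E\big). \tag{4.7}
$$

*Step 2: the range $L\le r\le d$.* Let $B_N$ be the supremum of $|y_n|$ over $|n|\le N$ and over the dyadic blocks at these scales.

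A term of $E^{(2)}$ has the form $c_{(1,n),(0,l)}e^{il\Phi_2}y_{n+l}$. On a block, the primitive of $c_{(1,n),(0,l)}e^{il\Phi_2}$ has supremum $O(r^{-3/2})$ and variation $O(1)$. Also $y_{n+l}'=O(B_{N+4}/r)+E^{(1)}$. Integration by parts therefore improves (3.3) to
$$
[E_{(1,n)}]_I\le Cr^{-3/2}B_{N+4}+\frac C{d\sqrt r},\qquad |n|\le N. \tag{4.8}
$$
By (3.5), for $N\le n_0$,
$$
B_N\le C(d^{-3\theta_\varepsilon/4}+\mathcal E)+CL^{-3/2}B_{N+4}.
$$
Iterate this $\lceil1/\tau\rceil$ times and use $B_{n_0}\le1$. We get $B_5\le C(d^{-3\theta_\varepsilon/4}+\mathcal E)$.

*Step 3: summation.* Apply (3.4) from $x_+$, multiplied by $(dL)^{3\theta_\varepsilon/4}$. By (4.1), the multiplied weight is $O((dr)^{3\theta_\varepsilon/4})$ for $r\le d$, and $O((d\sqrt r)^{\theta_\varepsilon})$ for $r\ge d$.

Use (4.8) in the first range and (3.3) in the second. The dyadic sum is at most
$$
CL^{-3/4}(1+d^{3\bar\theta/4}\mathcal E)+Cd^{-3(1-\bar\theta)/2}.
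$$
Since $(\Delta L)^{3\bar\theta/4}\Delta^{-3/4}\to0$, the proposition follows from (4.6) and (4.7). ∎

Integrating (4.1) with the help of (1.2) gives
$$
(dL)^{-3\theta_\varepsilon/4}e^{\int_{x_+}^xc}=(1+o(1))\,8^{\theta_\varepsilon}(2d\sqrt r)^{-\theta_\varepsilon}, \tag{4.9}
$$
as $\varepsilon\to0$, $\Delta\to\infty$ and $r/d\to\infty$, with $x\le1/h$. At $x=X$ the left side is $O((d\sqrt X)^{-\theta_\varepsilon})$.

## 5. The constant

So far $\mathfrak c$ could be zero. We now compute its modulus.

**Proposition 7.** *For $0<\theta<1$, we have $8^{\theta/2}|\mathfrak c|=\Gamma(1+\theta/2)$.*

The proof uses the system
$$
q_n'=inq_n+\frac{\theta n^2}{2t}(q_{n+1}+q_{n-1}-2q_n)\quad(n\ge1,\ t>0),\qquad q_0=1. \tag{5.1}
$$
These are the moment equations of the stochastic sine phase.

The system has at most one solution with $|q_n|\le1$. We recall the argument from [LQVV]. Let $N_s$ jump from $n$ to each of $n\pm1$ at rate $\theta n^2/2$. Then $\exp(it\int_0^sN_ve^{-v}dv)\,q_{N_s}(te^{-s})$ is a bounded martingale. Since $N$ is absorbed at $0$ after finitely many jumps, this determines $q_n(t)$.

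### 5.1 Asymptotics of the system

**Lemma 8.** *The bounded solution of (5.1) satisfies $t^\theta e^{-it}q_1(t)\to\Gamma(1+\theta/2)^2$ as $t\to\infty$.*

*Proof.* Put $\vartheta=\theta/2$. Let $\alpha_N$, $N\ge0$, be independent and rotation invariant, with $|\alpha_N|^2\sim\mathrm{Beta}(1,(N+1)/\vartheta)$. For $|\zeta|\le1$, run the Szegő recursion
$$
\Psi_0=1,\quad Q_0=\zeta,\quad \Psi_{N+1}=\Psi_N(1-\alpha_NQ_N),\quad Q_{N+1}=\zeta\frac{Q_N-\overline{\alpha_N}}{1-\alpha_NQ_N}.
$$
We use [CN, Proposition 3.1]: almost surely $\Psi_N\to\Psi_\infty$ locally uniformly in the open disc, and $\Psi_\infty$ has the law of $\exp(\sqrt\vartheta\sum_{k\ge1}\mathcal N_k\zeta^k/\sqrt k)$, with independent standard complex Gaussians $\mathcal N_k$. The idea of exchanging the limits $N\to\infty$ and $|\zeta|\to1$ also comes from [CN].

Put $\Pi_N=\overline{\Psi_N}/\Psi_N$. By the Gaussian formula, the field $(1-|\zeta|^2)^{-\vartheta}\Pi_\infty(\zeta)$ has mean $1$ and second-moment kernel $|1-\zeta\overline{\zeta'}|^{-\theta}$. Its integrals against a bounded $f(s)$ along $\zeta=\rho e^{is}$ therefore converge in $L^2$ as $\rho\uparrow1$. Call the limit $\mu(f)$.

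On the unit circle,
$$
\pi_N:=\mathbb E\Pi_N=\prod_{j<N}(1-\mathbb E|\alpha_j|^2)=\prod_{j=1}^N\frac j{j+\vartheta}\sim\Gamma(1+\vartheta)N^{-\vartheta}.
$$

Let $\mathcal G_N=\sigma(\alpha_j:j<N)$. For $N'>N$ we can write $\Psi_{N'}/\Psi_N=A+BQ_N$. The pair $(A,B)$ is independent of $\mathcal G_N$, satisfies $|B|<|A|$, and has a law invariant under rotation of $B$. Averaging over this rotation gives
$$
\mathbb E[\Pi_{N'}|\mathcal G_N]=\Pi_N\Big(\mathbb E[\overline A/A]-|Q_N|^2\,\mathbb E\big[|B/A|^2\,\overline A/A\big]\Big).
$$
Letting $N'\to\infty$ along a subsequence, we get
$$
\mathbb E[\Pi_\infty|\mathcal G_N]=\Pi_N\big(H_N(\zeta)+O(1-|Q_N|^2)\big),
$$
with $H_N$ deterministic.

The recursion gives $1-|Q_{j+1}|^2\le1-|\zeta|^2+2(1-|Q_j|^2)/(1-|\alpha_j|)$. Also $\mathbb E(1-|\alpha_j|)^{-2}<\infty$, because $\vartheta<\frac12$. Hence $\|1-|Q_N|^2\|_2=O_N(1-|\zeta|)$.

Taking expectations shows that $(1-|\zeta|^2)^{-\vartheta}H_N(\zeta)\to1/\pi_N$ as $|\zeta|\to1$. Consequently
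$$
\mathbb E[\mu(f)|\mathcal G_N]=\pi_N^{-1}\int f(s)\Pi_N(e^{is})\,ds .
$$
By martingale convergence, in the sense of distributions,
$$
R_N(s):=\pi_N^{-2}\,\mathbb E\,\Pi_N(e^{is})\overline{\Pi_N(1)}\to|1-e^{is}|^{-\theta}. \tag{5.2}
$$

On the circle $Q_N=\zeta^{N+1}\Pi_N$. Put $q_n^N(s)=\mathbb E(Q_N(e^{is})\overline{Q_N(1)})^n$. Expand in $\alpha_N$. Odd orders vanish and $\mathbb E|\alpha_N|^4=O(N^{-2})$, so
$$
q_n^{N+1}=e^{ins}\Big[q_n^N+\frac{\vartheta n^2}N\big(q_{n+1}^N+q_{n-1}^N-2q_n^N\big)+O_n(N^{-2})\Big].
$$
By Arzelà–Ascoli in the variable $t=Ns$ and uniqueness for (5.1), $q_n^N(t/N)\to q_n(t)$.

The recursion also gives
$$
R_{N+1}-R_N=\pi_{N+1}^{-2}e^{-i(N+1)s}\Big[\frac\vartheta N(1+q_2^N)+O(N^{-2})\Big],
$$
and it shows that $e^{-2iNs}q_2^N$ has increments $O(1/N)$. Summation by parts yields $|R_{N'}-R_N|\le CN^{\theta-1}/s$ for $N'>N$ and $0<s\le\pi$.

With (5.2), this gives $|R_N(s)-|1-e^{is}|^{-\theta}|\le CN^{\theta-1}/s$. Multiply by $s^\theta$, set $s=t/N$, and let $N\to\infty$. The result is
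$$
\Gamma(1+\vartheta)^{-2}\,t^\theta e^{-it}q_1(t)=1+O(t^{\theta-1}).\qquad∎
$$

### 5.2 An exact identity in the spectral parameter

Consider (2.6) with $\lambda_1=d>0$ and $\lambda_2=0$. The variables $p_j=u_j'/u_j$ form a diffusion on the torus $(\mathbb R\cup\{\infty\})^2$, with generator
$$
\mathcal L_x=\mathcal A_1+\mathcal A_2+\tfrac\theta2\mathcal D^2,\qquad \mathcal A_j=-(x+\lambda_j+p_j^2)\partial_j,\qquad \mathcal D=\partial_1+\partial_2 .
$$
Define the following operator of Knizhnik–Zamolodchikov type:
$$
\mathcal K_x=\mathcal A_1+\frac\theta2\partial_1\mathcal D-\frac\theta{2d}\Omega,\qquad \Omega=(p_1-p_2)^2\partial_1\partial_2 .
$$
Both operators have smooth coefficients on the torus.

**Lemma 9.** *For the decaying solutions, $x\ge1$ and smooth $H$, we have $\partial_d\,\mathbb EH(p(x))=\mathbb E(\mathcal K_xH)(p(x))$.*

*Proof.* From $[\mathcal A_j,\partial_j]=2p_j\partial_j$ we get
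$$
[\mathcal A_1,\mathcal D^2]+[\partial_1\mathcal D,\mathcal A_1+\mathcal A_2]=2(p_1-p_2)\partial_1\partial_2 .
$$
The operator $\Omega$ commutes with $\mathcal D$ and with $p_1^2\partial_1+p_2^2\partial_2$. Hence $[\Omega,\mathcal L]=2d(p_1-p_2)\partial_1\partial_2$. Together these give $[\mathcal K,\mathcal L]=0$. Also $\partial_x\mathcal K=-\partial_1=\partial_d\mathcal L$.

Let $T_{s,x}$ be the transition operators. Differentiate $T_{s,y}\mathcal K_yT_{y,x}$ in $y$ and integrate. Duhamel's formula gives
$$
\partial_dT_{s,x}H=T_{s,x}\mathcal K_xH-\mathcal K_sT_{s,x}H. \tag{5.3}
$$
Evaluate this at $(\infty,\infty)$, which corresponds to solutions vanishing at $s$. At this point $\mathcal K_s=\partial/\partial y_1$, where $y_1=1/p_1$. The generator of $p_1$ alone also reduces to $\partial/\partial y_1$ there.

Keep $x$ fixed, and use the angles defined by $p_j=\sqrt x\cot(\Theta_j/2)$. Let $\Theta_1^s$ be the lifted first angle at $x$, started from $0$ at $s$. The flow is increasing in its initial condition, and $p_2$ does not depend on the initial value of $y_1$. The backward equation therefore gives
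$$
|\mathcal K_sT_{s,x}H(\infty,\infty)|\le C_H\,\partial_{y_1}\mathbb E\Theta_1=-C_H\,\partial_s\mathbb E\Theta_1^s .
$$
The average of the right side over $s\in[-L-1,-L]$ is $C_H\mathbb E[\Theta_1^{-L-1}-\Theta_1^{-L}]$.

By Lemma 3 and continuity in $s$, this difference is exponentially small outside an event of probability $O(L^{-N})$. Its $L^2$ norm is $O(L^2)$, because the angle has drift $O(L)$ and a bounded diffusion coefficient. So the average tends to $0$, locally uniformly in $d$.

Now integrate (5.3) in $d$, average in $s$, and let $L\to\infty$. ∎

*Proof of Proposition 7.* In the angles just introduced,
$$
\partial_j=-\frac{1-\cos\Theta_j}{\sqrt x}\partial_{\Theta_j},\qquad \mathcal A_1=\big(2\sqrt x+O(d/\sqrt x)\big)\partial_{\Theta_1},
$$
and $\Omega=(2-2\cos(\Theta_1-\Theta_2))\,\partial_{\Theta_1}\partial_{\Theta_2}$.

Put $t=2d\sqrt x$ and $M_n(t)=\mathbb Ee^{in(\Theta_1-\Theta_2)}$. By Lemma 9, for bounded $d$ the $M_n$ solve (5.1) up to $O_n(1/x)$. Compactness and uniqueness give $M_1(T)\to q_1(T)$ as $x\to\infty$, for each fixed $T$. Moreover,
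$$
(t^\theta e^{-it}M_1)'=\tfrac\theta2t^{\theta-1}e^{-it}(1+M_2)+O(t^\theta/x),\qquad (e^{-2it}M_2)'=O(1/t).
$$
Integrating by parts, $t^\theta e^{-it}M_1$ changes by $O(T^{\theta-1}+x^{(\theta-1)/2})$ between $T$ and $2d\sqrt x$.

For fixed $d$, we have $\Phi_d-\Phi_0=2d\sqrt x+o(1)$, and the present angles differ from those of Section 2 by $O(1/x)$. Let $x\to\infty$ and then $T\to\infty$. By Lemma 8, for every $d>0$,
$$
(2d\sqrt x)^\theta\,\mathbb Ee^{i(\psi_d(x)-\psi_0(x))}\to\Gamma(1+\theta/2)^2 .
$$

Now take $\lambda_2=0$ in Proposition 6. Let $\varepsilon\to0$ with $x$ and $\Delta$ fixed, using (T). Then let $x\to\infty$, and finally $\Delta\to\infty$. By (4.9), the same limit equals $8^\theta|\mathfrak c|^2$. ∎

## 6. Proof of both theorems when $\Lambda\to\infty$

Put $\mathfrak c_*=8^{\theta/2}\mathfrak c$ and
$$
\tilde A_\varepsilon=(4\Lambda^2/h)^{-\theta_\varepsilon/4}\exp\Big(-\int_{1/h}^X\frac{S(z,2h\kappa_0)}{2\kappa_0^2}\,dx\Big).
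$$
A change of variables and (2.1) give $|\tilde A_\varepsilon|\sim A_\varepsilon$. If $\theta=0$, then $\tilde A_\varepsilon\sim(\varepsilon/b)^{\theta_\varepsilon/2}$.

Write $\lambda=\lambda(w)$ and $\lambda'=\lambda(w')$. For fixed $\delta\in(0,1]$, define
$$
G_{\delta,w}(x)=\int_{x_b}^x\mathbf 1_{r_\lambda>\delta\Lambda}\,\frac\xi{\kappa_\lambda}.
$$
Phases written without an argument are evaluated at $X$. On $x\ge1/h$, replacing $\kappa_\lambda$ and $\kappa_{\lambda'}$ by $\kappa_0$ changes $\int c_{\mathbf n}$ by $O(\Lambda h)=o(1)$. We need three limits.

**(a)** *In $L^1(dw\,dw')$,*
$$
|\tilde A_\varepsilon|^{-2}\,\mathbb Ee^{i(\psi_\lambda-\psi_{\lambda'})}\to|\mathfrak c_*|^2|w-w'|^{-\theta}.
$$
Away from the diagonal, this follows from Proposition 6 and from (4.9) at $x=1/h$. Near the diagonal, a dyadic shell $d\asymp\Delta$ has $L^1$ norm $O((\Delta/\Lambda)^{1-\bar\theta})$ by the same proposition. The region $d\le\Delta_0$ has norm $O(\Lambda^{\bar\theta-1})$ by (4.3). These bounds are summable.

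**(b)** *For integers $n_j$,*
$$
\mathbb Ee^{i\sum n_jG_{\delta,w_j}}\to\begin{cases}\exp\big(-\frac\theta2\|\sum n_jk_{\delta,w_j}\|_{L^2}^2\big)&\text{if }\sum n_j=0,\\[2pt]0&\text{if }\sum n_j\ne0\text{ and }\theta>0.\end{cases}
$$
*Also $\mathbb Ee^{inG_{1,0}}=b^{n^2\theta_\varepsilon/2}+o(1)$ if $\theta=0$.*

Indeed, apply (3.5) with $G$ alone and blocks at scales at least $\Lambda$. The expectation is $\exp(-\int a^2S(z,0)\,dx)+O(\sqrt{h/\Lambda})$. Now use (R), substitute $x=\Lambda s$, and recall that $X/\Lambda\asymp1/b$.

**(c)** *Uniformly in $w$ and $w'$,*
$$
\tilde A_\varepsilon^{-1}\,\mathbb Ee^{i(\psi_\lambda-G_{\delta,w'})}\to\mathfrak c_*(4\delta)^{\theta/2}\varrho_{0,\delta}^{-\theta}.
$$
To prove this, take $G=-G_{\delta,w'}$ and $x_*=x_\lambda+K$, with $K$ fixed. For fixed $L\ge K$, the increment of $G$ over $[x_\lambda-L-1,x_*]$ is $O(\Lambda^{-1/2})$ in $L^2$. Lemma 3 and (2.4), followed by $L\to\infty$, give
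$$
m_1(x_*)=\mathbb Ee^{i\psi_\lambda(x_*)}\,\mathbb Ee^{iG(x_*)}+o(1).
$$
As in (b), the second factor is $\exp(-\int_{x_b}^{x_*}a^2S(z,0))+o(1)$, which is bounded away from zero.

In (3.4), the weight is at most $C_\delta K^{-3\theta_\varepsilon/4}\min(r,\Lambda)^{\theta_\varepsilon/2}r^{\theta_\varepsilon/4}$. By (3.2), the error sum is $K^{-3\theta_\varepsilon/4}O(K^{-3/4}+\sqrt{h\Lambda})$. Lemma 5 now gives, as $\varepsilon\to0$ and then $K\to\infty$,
$$
m_1(X)=(\mathfrak c+o(1))K^{-3\theta_\varepsilon/4}\exp\Big(-\int_{x_b}^{x_*}a^2S(z,0)+\int_{x_*}^Xc_1\Big).
$$
By (R) and (1.2), the exponential is asymptotic to
$$
(16\delta K/\Lambda)^{\theta_\varepsilon/2}\varrho_{0,\delta}^{-\theta}\cdot(hK)^{\theta_\varepsilon/4}\cdot(4\Lambda^2/h)^{\theta_\varepsilon/4}\tilde A_\varepsilon .
$$
The first factor comes from the first term of (3.1). The other two come from its second term, on $x\le1/h$ and on $x\ge1/h$ respectively. The powers of $K$, $\Lambda$ and $h$ cancel, which proves (c).

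**Conclusion.** Set
$$
Y_\varepsilon(f)=\tilde A_\varepsilon^{-1}\int fe^{i\psi_{\lambda(w)}}dw,\qquad Y_{\varepsilon,\delta}(f)=(4\delta)^{-\theta/2}\int fe^{iG_{\delta,w}}dw .
$$
By (a), (b) and (c),
$$
\lim_{\varepsilon\to0}\mathbb E|Y_\varepsilon(f)-\mathfrak c_*Y_{\varepsilon,\delta}(f)|^2=|\mathfrak c_*|^2\iint f(w)\overline{f(w')}\big(\varrho_{0,0}^{-\theta}-\varrho_{0,\delta}^{-\theta}-\varrho_{\delta,0}^{-\theta}+\varrho_{\delta,\delta}^{-\theta}\big)\,dw\,dw'.
$$
This tends to $0$ as $\delta\to0$, by dominated convergence.

By (a), $\mathbb E|Y_\varepsilon(f)|^2\le C\|f\|_\infty^2$. Together with (2.3), this shows that
$$
\tilde A_\varepsilon^{-1}e^{-i\chi_\varepsilon}F_\varepsilon(t)-Y_\varepsilon(f_t)\to0
$$
in $L^2$, uniformly in $t$. The same holds for the $t$-derivatives. These processes are thus bounded in mean square in $H^1(-T,T)$, and hence tight in $C[-T,T]$.

*Suppose $\theta>0$.* For fixed $\delta$, the variables $Y_{\varepsilon,\delta}(f)$ are bounded. By (b), their joint moments converge to those of $\mathcal M_{\theta,\delta}$. Hence $Y_\varepsilon\Rightarrow\mathfrak c_*\mathcal M_\theta$ in finite-dimensional distributions. The limit is rotation invariant, so the deterministic phases $\chi_\varepsilon$, $\arg\tilde A_\varepsilon$ and $\arg\mathfrak c_*$ do not affect it. Proposition 7 completes the proof of Theorem 2.

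*Suppose $\theta=0$.* Then $\mathfrak c_*=1$ and $\chi_\varepsilon\to0$. By (a) and (c),
$$
\mathbb E\Big|(b/\varepsilon)^{\theta_\varepsilon/2}\int fe^{i\psi_{\lambda(w)}}dw-e^{iG_\varepsilon}\int f\Big|^2\to0, \tag{6.1}
$$
with $G_\varepsilon=G_{1,0}$. Apply (6.1) to $f_t$ and $\partial_tf_t$. Dominated convergence in $t$ and the embedding $H^1\subset C$ give the first claim of Theorem 1. The second claim is in (b).

## 7. Proof of Theorem 1 for bounded $\Lambda$

It suffices to prove Theorem 1 along subsequences on which $\Lambda$ converges in $[0,\infty]$. Indeed, (6.1) shows that one can always take $G_\varepsilon=\arg\int_{-1}^1e^{i\psi_{\lambda(w)}}dw$.

So let $\theta=0$ and $\Lambda\to\Lambda_\infty<\infty$. Put $x_*=K\max(1,\Lambda^{-2})$, which is $o(X)$. Write $o_K(1)$ for a quantity that vanishes as $\varepsilon\to0$ and then $K\to\infty$. We claim that, for each $w$,
$$
\mathbb E\big|e^{i\psi_{\lambda(w)}(x_*)}-e^{i\psi_0(x_*)}\big|=o_K(1). \tag{7.1}
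$$

If $\Lambda_\infty>0$, this follows from (T). If $\Lambda\to0$, we combine monotonicity with a first-moment estimate, as in [KS].

Let $\psi$ solve (2.2) from a deterministic value at a large fixed point $K'$. Apply Lemma 4 and (3.2) with $G=0$ and real $n$, divide by $n$, and let $n\to0$. Since $\int|\operatorname{Im}S(z,2h\kappa)|\kappa^{-2}dx=O(\theta_\varepsilon)$, we get
$$
|\mathbb E\psi(x)-\psi(K')|\le CK'^{-3/2}+o(1). \tag{7.2}
$$

Assume $\lambda\ge0$; the other case is symmetric. Fix $\delta>0$ and choose $K'$ with $K'^{-3/2}\ll\delta$. By (T), with probability tending to $1$, suitable lifts of $\psi_0(K')$ and $\psi_\lambda(K')$ lie in $[-\delta/2,\delta/2]$.

Let $\Theta^-$ and $\Theta^+$ be the Prüfer angles with parameters $0$ and $\lambda$, started at $K'$ from $\psi=-\delta$ and $\psi=\delta$ respectively. Sturm comparison gives $\Theta^+\ge\Theta^--o(1)$. On the above event, it also places both $\Theta_0$ and $\Theta_\lambda$ in $[\Theta^--o(1),\Theta^++o(1)]$. These $o(1)$ terms are deterministic, and account for replacing $\kappa_\lambda$ by $\kappa_0$.

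At $x'=\delta^2\Lambda^{-2}$ we have $\Phi_\lambda-\Phi_0=O(\delta)$. So (7.2) gives $\mathbb E(\Theta^+-\Theta^-)(x')\le C\delta+o(1)$. Hence
$$
\mathbb E\big|e^{i\psi_\lambda(x')}-e^{i\psi_0(x')}\big|\le C\delta+o(1).
$$
Finally, (3.5) with $G\equiv-\psi_\lambda(x')$ gives $\mathbb Ee^{i(\psi_\lambda(x_*)-\psi_\lambda(x'))}\to1$, because $x'\to\infty$, $x_*/x'$ is bounded and $\theta_\varepsilon\to0$. The same holds for $\psi_0$. Letting $\delta\to0$ proves (7.1).

Now set $G(x)=\psi_0(x_*)+\int_{x_*}^x\xi/\kappa_0$. For fixed $K$, we have $x_*/X\asymp(\varepsilon/b)^2$ and $X\sqrt{x_*}\asymp1/b$. By (7.1) and (4.2), for $w\ne w'$,
$$
\mathbb Ee^{i(\psi_\lambda-\psi_{\lambda'})}=(\varepsilon/b)^{\theta_\varepsilon}(1+o_K(1)).
$$
By (7.1), (3.2) and (3.4), with weight $O((r/x_*)^{\theta_\varepsilon/4})$,
$$
\mathbb Ee^{i(\psi_\lambda-G)}=(\varepsilon/b)^{\theta_\varepsilon/2}(1+o_K(1)).
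$$
Applying (T), and then (3.5) on $[K,x_*]$ and on $[x_*,X]$, gives
$$
\mathbb Ee^{inG}=x_*^{-3n^2\theta_\varepsilon/4}(x_*/X)^{n^2\theta_\varepsilon/2}+o_K(1)=b^{\,n^2\theta_\varepsilon/2}+o_K(1).
$$

After normalization, the first moment above is dominated by $C|w-w'|^{-\bar\theta}$, by (4.3). The second is bounded, by (3.4). Dominated convergence shows that the left side of (6.1), with $G_\varepsilon=G(X)$, is $o_K(1)$, uniformly over $\|f\|_\infty\le1$.

Letting $K=K_\varepsilon\to\infty$ slowly gives (6.1) and the stated law of $G_\varepsilon$. The passage to $F_\varepsilon$ is the same as in Section 6. This proves Theorem 1. ∎
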